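\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Div}{\mathrm D}
\newcommand{\Up}{\mathrm U}
\newcommand{\Ho}{\mathrm H}

\title[Feng-Rao numbers of semigroups generated by intervals]
{A short proof of the formula for the Feng-Rao numbers of numerical
semigroups generated by intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena determined all the
Feng-Rao numbers of the numerical semigroups
$\langle a,a+1,\ldots,a+b\rangle$. We give a short and self-contained proof
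of their formula, by counting residues modulo the largest generator.
\end{abstract}

\maketitle

\section{Introduction}

The minimum distance of a one-point algebraic geometry code can be estimated
by counting divisors in a Weierstrass semigroup. The resulting bound is known
as the Feng-Rao distance (see \cite{FR} and \cite{HvLP}). Counting the
divisors of $r$ elements at once gives the $r$-th Feng-Rao distance
$\delta^r$, which bounds the $r$-th generalized Hamming weight (see
\cite{HeiPel}).

These functions are defined for any numerical semigroup $S$. If $S$ has genus
$g$ and conductor $c$, then by \cite{WCC} there is a constant
$\mathrm E(S,r)$, the $r$-th Feng-Rao number of $S$, such that
\begin{equation}\label{eq:E}
\delta^r(m)=m+1-2g+\mathrm E(S,r)\qquad\text{for all } m\ge 2c-1.
\end{equation}
Delgado, Farr\'an, Garc\'{\i}a-S\'anchez and Llena computed these constants
for semigroups generated by intervals in \cite{DFGL}, and afterwards for
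semigroups with two generators in \cite{DFGL2}. Lower bounds valid for every
semigroup can be found in \cite{BLV}, and relative Feng-Rao distances are
studied in \cite{CGLMS}.

Our purpose is to give a simpler proof of the main result of \cite{DFGL}, the
formula for $\mathrm E(S,r)$ when $S=\langle a,a+1,\ldots,a+b\rangle$. The
original proof is the only one we know of. It reduces the problem to the
so-called amenable sets, and counts exactly the divisors of each amenable
subset of $[m,m+a+b)$. A case analysis of sums of ceilings then shows that
intervals are the best such subsets. Finally, a sequence of shifts and
compressions makes it possible to compare any amenable set with an ordered
amenable one. The proof below needs none of these steps. They are all replaced
by one inequality, Lemma~\ref{lem:growth}, which applies directly to every
configuration.

Two ideas are borrowed. The extremal configurations, which have the shape of
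triangles, are essentially those of \cite{DFGL}, and so is the use of the
interval $[m,m+a+b)$. Counting in blocks whose length is the largest
generator, by adding sets of residues modulo that generator, is a known device
in the Frobenius problem (see Dixmier \cite{Dix}, and also \cite{Lev}). No
result of these papers is assumed here.

Section~\ref{sec:defs} fixes the notation and expresses the number of divisors
of a set $M$ in terms of $M-S$. Section~\ref{sec:intervals} contains the proof
of the formula (Theorem~\ref{th:main} and Corollary~\ref{cor:formula}). Its
last subsection recovers, as a consequence, the theorem of \cite{DFGL} that
ordered amenable sets are optimal.

The argument can be summarized in a few lines. Write the integers in rows of
length $a+b$, one of them starting at $m$. As we go down, the set $M-S$ gains
at least $b$ elements per row until the rows are full. So if it has $r$
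elements from $m$ upwards, then it is wide in the row of $m$, and therefore it
misses few integers below $m$. A triangle gains exactly $b$ elements per row,
which shows that the bound obtained is sharp.

\section{Definitions and basic results}\label{sec:defs}

In this section $S\ne\N$ is an arbitrary numerical semigroup. A general
reference is \cite{NS}.

\subsection{Notation}

A \emph{numerical semigroup} is a subset $S$ of $\N=\{0,1,2,\ldots\}$ that
contains $0$, is closed under addition and has finite complement. The elements
of $\N\setminus S$ are its \emph{gaps}, and their number $g$ is its
\emph{genus}. The \emph{conductor} $c$ is the largest gap plus one.

All intervals are intervals of integers, and $[x,y)$ is empty when $y\le x$.
We write $x^+=\max\{x,0\}$ and $A\pm B=\{x\pm y\mid x\in A,\ y\in B\}$.
Throughout, $m$ is an integer with $m\ge 2c-1$. In particular
$[m,\infty)\subseteq S$.

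\subsection{Feng-Rao numbers}

\begin{defn}
A \emph{configuration} is a nonempty finite set $M\subseteq[m,\infty)$. Its
set of \emph{divisors} is $\Div(M)=S\cap(M-S)$. For $r\ge1$, the
\emph{$r$-th Feng-Rao distance} is
\[
\delta^r(m)=\min\{\sharp\Div(M)\mid M\text{ is a configuration and }
\sharp M=r\},
\]
and the configurations attaining this minimum are called \emph{optimal}.
\end{defn}

The \emph{Feng-Rao number} $\mathrm E(S,r)$ is defined by \eqref{eq:E}. For
semigroups generated by intervals, its independence of $m$ will come out of
the proof.

\subsection{Divisors and holes}

We say that $A\subseteq\Z$ is \emph{closed} if $A-S\subseteq A$. For instance,
$M-S$ is closed for every configuration $M$. The \emph{upper part} and the set
of \emph{holes} of $A$ are, respectively,
\[
\Up(A)=A\cap[m,\infty)\qquad\text{and}\qquad
\Ho(A)=(-\infty,m)\setminus A.
\]

\begin{lemma}\label{lem:holes}
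For every configuration $M$,
\[
\sharp\Div(M)=m-g+\sharp\Up(M-S)-\sharp\Ho(M-S).
\]
\end{lemma}

\begin{proof}
Let $A=M-S$. If $x\in M$ and $y<c$, then $x-y\ge c$, and so $y\in A$. Thus $A$
contains all the gaps, whence $\sharp\Div(M)=\sharp(A\cap\N)-g$. It also
contains all the negative integers, whence
$\sharp(A\cap[0,m))=m-\sharp\Ho(A)$.
\end{proof}

The set $m-S$ has upper part $\{m\}$ and $g$ holes. Hence we obtain the
classical equality $\sharp\Div(\{m\})=m+1-2g$ (see \cite{HvLP}). As it holds
for every $m\ge2c-1$, we have $\delta^1(m)=m+1-2g$, and \eqref{eq:E} becomes
\begin{equation}\label{eq:difference}
\mathrm E(S,r)=\delta^r(m)-\delta^1(m).
\end{equation}

\section{Semigroups generated by intervals}\label{sec:intervals}

Let $a$ and $b$ be integers with $0<b<a$. For the rest of the paper,
$S=\langle a,a+1,\ldots,a+b\rangle$ is the set of finite sums of elements of
$[a,a+b]$, and $n=a+b$ is its largest generator. For $x\in\Z$ set
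\[
T(x)=\sum_{q\ge0}(x-qb)^+=x^++(x-b)^++(x-2b)^++\cdots.
\]
This function is nondecreasing, and it vanishes for $x\le0$. We fix an integer
$r\ge1$ and put
\[
t=\min\{x\in\Z\mid T(x)\ge r\}.
\]

\subsection{Three counting lemmas}

We split $\Z$ into the \emph{rows}
\[
R_q=[m+qn,\ m+(q+1)n),\qquad q\in\Z,
\]
as in Figure~\ref{fig:rows}. The row $R_0$ is called the ground in
\cite{DFGL}. The first lemma says that closed sets get wider as we go down.

\begin{lemma}\label{lem:growth}
Let $A$ be a closed set, and write $w_q=\sharp(A\cap R_q)$. If $w_q>0$, then
\[
w_{q-p}\ge\min\{n,\ w_q+pb\}\qquad\text{for all } p\in\N.
\]
\end{lemma}

\begin{proof}
Let $X_q$ be the image of $A\cap R_q$ in $\Z/n\Z$, so that $\sharp X_q=w_q$.
Take $x\in A\cap R_q$ and $0\le i\le pb$. The integer $pn-i\in[pa,pn]$ is a
sum of $p$ generators, so $x-pn+i\in A$. This element lies in $R_{q-p}$ or in
a higher row. Subtracting $n$ as many times as needed, we reach an element of
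$A\cap R_{q-p}$ congruent to $x+i$. Therefore
\[
X_{q-p}\supseteq X_q+\{0,1,\ldots,pb\}.
\]
The right-hand side is obtained from $X_q$ by applying $pb$ times the
operation $X\mapsto X\cup(X+1)$. This operation enlarges every nonempty proper
subset of $\Z/n\Z$, because $1$ generates the group.
\end{proof}

Using this inequality below and above $R_0$, we find that a large upper part
leaves room for few holes.

\begin{lemma}\label{lem:bound}
If $A$ is closed and $\sharp\Up(A)\ge r$, then $\sharp\Ho(A)\le T(a-t)$.
\end{lemma}

\begin{proof}
Keep the above notation and let $s=w_0$. Since $w_q>0$ for some $q\ge0$,
Lemma~\ref{lem:growth} gives $s>0$. Applying it with $q=0$, we get
\[
\sharp\Ho(A)=\sum_{p\ge1}(n-w_{-p})\le\sum_{p\ge1}(n-s-pb)^+=T(a-s).
\]
If $s=n$, there are no holes and we are done. If $s<n$, the same lemma with
$p=q$ gives $s\ge w_q+qb$ whenever $q\ge0$ and $w_q>0$. Hence
\[
r\le\sum_{q\ge0}w_q\le\sum_{q\ge0}(s-qb)^+=T(s).
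\]
Thus $t\le s$, and so $T(a-s)\le T(a-t)$.
\end{proof}

The bound is attained by the \emph{triangles}
\[
\Delta_s=\bigcup_{q\in\Z}\,[m+qn,\ m+qa+s),\qquad 0\le s\le n.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=6.5mm,y=6.5mm,
  cell/.style={circle,draw=black!60,inner sep=0pt,minimum size=5.2mm}]
\foreach \row in {-2,-1,0,1}{
  \node[left] at (-0.7,\row) {$R_{\row}$};
  \pgfmathtruncatemacro{\len}{6-4*(\row)}
  \foreach \col in {0,...,12}{
    \pgfmathtruncatemacro{\val}{35+13*(\row)+\col}
    \ifnum\col<\len\relax
      \node[cell,fill=red!45] at (\col,\row) {\tiny\val};
    \else
      \node[cell] at (\col,\row) {\tiny\val};
    \fi
  }
}
\end{tikzpicture}
\caption{The triangle $\Delta_6$ for $a=9$, $b=4$ and $m=35$}
\label{fig:rows}
\end{figure}

\begin{lemma}\label{lem:triangle}
For $0\le s\le n$, the set $\Delta_s$ is closed, and
\[
\Delta_s\cap R_0=[m,m+s),\qquad \sharp\Up(\Delta_s)=T(s),\qquad
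\sharp\Ho(\Delta_s)=T(a-s).
\]
\end{lemma}

\begin{proof}
Subtracting an element of $[a,n]$ maps the interval of index $q$ into that of
index $q-1$, so $\Delta_s$ is closed. The intervals of index greater than $q$
do not meet $R_q$, and the right endpoints increase with the index. Hence
$\Delta_s\cap R_q=\{x\in R_q\mid x<m+qa+s\}$, which consists of the first
$\min\{n,(s-qb)^+\}$ elements of $R_q$. So $\Delta_s$ has $(s-qb)^+$ elements
in $R_q$ for $q\ge0$, and $(n-s-pb)^+$ holes in $R_{-p}$ for $p\ge1$. Summing
over $q$ and over $p$ gives the two counts.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{th:main}
Let $S=\langle a,a+1,\ldots,a+b\rangle$ with $0<b<a$. Let $r\ge1$, and let $t$
be the least integer with $T(t)\ge r$. Then, for every $m\ge2c-1$,
\[
\delta^r(m)=m-g+r-T(a-t).
\]
Consequently, $\mathrm E(S,r)=r-1+T(a-1)-T(a-t)$.
\end{theorem}

\begin{proof}
If $M$ is a configuration with $r$ elements, then $M-S$ is closed and its
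upper part contains $M$. Lemmas~\ref{lem:holes} and~\ref{lem:bound} yield
$\sharp\Div(M)\ge m-g+r-T(a-t)$.

For the opposite inequality, by Lemma~\ref{lem:holes} it suffices to find a
configuration $M$ with $r$ elements such that
\begin{equation}\label{eq:optimal}
\Up(M-S)=M\qquad\text{and}\qquad\sharp\Ho(M-S)\ge T(a-t).
\end{equation}
If $t\ge a$, then $T(a-t)=0$ and we take $M=[m,m+r)$. If $t<a$, let $M$
consist of the $r$ smallest of the $T(t)$ elements of $\Up(\Delta_t)$. By
Lemma~\ref{lem:triangle}, $M-S\subseteq\Delta_t\cap(-\infty,\max M]$. The
latter set has upper part $M$ and $T(a-t)$ holes, so \eqref{eq:optimal} holds.

The last assertion follows from \eqref{eq:difference}, since $t=1$ when $r=1$.
\end{proof}

A change of notation gives the formula exactly as it is stated in \cite{DFGL}.
The intervals $[h+\frac12bh(h-1),\,h+\frac12bh(h+1)]$, for $h\ge1$, cover the
positive integers. Hence every $r\ge1$ can be written as
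\begin{equation}\label{eq:r}
r=h+\tfrac12bh(h-1)+kh+j,\qquad -1\le k\le b-1,\quad 0<j\le h.
\end{equation}

\begin{corollary}\label{cor:formula}
With $r$ written as in \eqref{eq:r},
\[
\mathrm E(S,r)=r-1+
\begin{cases}
\sum_{i=1}^{b(h-1)+k+1}\left\lceil\frac{a-i}{b}\right\rceil,
  &\text{if } b(h-1)+k+2<a+b,\\[4pt]
\sum_{i=1}^{a+b-1}\left\lceil\frac{a-i}{b}\right\rceil,
  &\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
For every integer $x$ we have
$T(x)-T(x-1)=\sharp\{q\ge0\mid qb<x\}=\lceil x/b\rceil^+$. So
Theorem~\ref{th:main} reads
\[
\mathrm E(S,r)
=r-1+\sum_{i=1}^{t-1}\left\lceil\frac{a-i}{b}\right\rceil^+
=r-1+\sum_{i=1}^{\min\{t,n\}-1}\left\lceil\frac{a-i}{b}\right\rceil,
\]
because the ceiling is nonnegative precisely when $i<n$. Now let
$x=b(h-1)+k+1$. As $0\le k+1\le b$, we get
$T(x)=h(k+1)+\frac12bh(h-1)=r-j<r$, while $T(x+1)\ge T(x)+h\ge r$. Therefore
$t=b(h-1)+k+2$.
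\end{proof}

\begin{example}
Let $S=\langle9,10,11,12,13\rangle$, so that $g=12$ and $c=18$. Take $m=35$
and $r=8$. Since $T(5)=6$ and $T(6)=8$, we have $t=6$. Figure~\ref{fig:rows}
shows the optimal configuration $\{35,\ldots,40,48,49\}$ and the $T(3)=3$
holes $32$, $33$ and $34$. Thus $\delta^8(35)=35-12+8-3=28$ and
$\mathrm E(S,8)=16$.
\end{example}

\begin{remark}
The length of the rows matters. Lemma~\ref{lem:growth} is false for rows of
length $a$, since $m-S$ has just one element in $[m,m+a)$ and just one in
$[m-a,m)$. With rows of length $a+b$, subtracting a generator never skips a
row.
\end{remark}

\subsection{Ordered amenable sets}

In \cite{DFGL} the formula is deduced from the optimality of ordered amenable
sets. We have not used this fact, and we finish by showing that it follows
from Theorem~\ref{th:main}.

We recall the terminology of \cite{DFGL}. A configuration $M$ is
\emph{amenable} if $m\in M$ and $\Up(M-S)=M$, and its \emph{shadow} is
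$M\cap R_0$. The set $[m,\infty)$ is divided into \emph{columns}, namely
$\{m+i\}$ for $0\le i<b$ and $m+i+a\N$ for $b\le i<n$, arranged from left to
right by increasing $i$. The \emph{pivot} $P$ of $M$ is the largest element of
$M$ in the rightmost column that meets $M$. An amenable set $M$ is
\emph{ordered} if its shadow is $[m,m+s)$ for some $0<s<n$, and no integer
other than $P+a$ can be adjoined to $M$ to give a larger amenable set with the
same shadow.

\begin{corollary}\label{cor:ordered}
All ordered amenable sets are optimal.
\end{corollary}

\begin{proof}
Let $M$ be ordered amenable, with $r$ elements, shadow $[m,m+s)$ and pivot
$P$. We first show that $s\le t$. By amenability, a column meets $M$ if and
only if its least element is in the shadow. Hence $P\in m+s-1+a\N$. Since
$\Delta_{s-1}$ is closed and does not contain $m+s-1$, it contains neither $P$
nor $P+a$.

Suppose that $\Up(\Delta_{s-1})\setminus M$ is nonempty, and let $z$ be its
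least element. Then $M\cup\{z\}$ is amenable, because $z$ is minimal and
$\Delta_{s-1}$ is closed. It has the same shadow as $M$, because
$\Delta_{s-1}\cap R_0\subseteq M$. This forces $z=P+a$, which is impossible.
So $M$ contains $\Up(\Delta_{s-1})$ and the further element $P$. Hence
$r>T(s-1)$, that is, $s\le t$.

Now let $y\in M-S$ with $y<m$. We can go from an element of $M$ to $y$ by
subtracting one generator at a time. No generator exceeds $n$, so on the way
we meet an element of $R_0$. By amenability this element is in the shadow,
hence in $\Delta_s$, and therefore $y\in\Delta_s$. It follows that
$\sharp\Ho(M-S)\ge\sharp\Ho(\Delta_s)=T(a-s)\ge T(a-t)$. Thus $M$ satisfies
\eqref{eq:optimal}, and so it is optimal.
\end{proof}

\end{document}
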